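\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\rng}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\vk}{\mathsf{vk}}
\newcommand{\Pub}{\mathsf{Pub}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\Test}{\mathsf{Test}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Leakage-Resilient Signatures from One-Way Functions via Hashing, Tree Authentication, and Targeted Key Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study digital signatures against an adversary who (i) requests any polynomial number of signatures and (ii) adaptively learns up to $\ell$ bits of efficiently computable information about the secret key and all the signer's random coins. For every polynomial $\ell$, we construct a stateless scheme that is strongly unforgeable in this model, assuming only that one-way functions exist. This settles a question left open by Hazay, L\'opez-Alt, Wee, and Wichs. Earlier stateless schemes, even those whose coins do not leak, needed non-interactive proof systems, random oracles, or superpolynomial hardness. The fraction of the key that may leak is of the same order as that known for encryption from minimal assumptions. For large $\ell$, the signature length is optimal up to an arbitrarily slowly growing factor.
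\end{abstract}

\section{Introduction}
The bounded leakage model \cite{AGV09} describes side-channel attacks by letting the adversary learn any efficiently computable function of the secret key, subject to a bound $\ell$ on the total output length. Signature schemes for this model have been obtained from random oracles, e.g., \cite{KV09,ADW09}, and from non-interactive zero-knowledge or witness-indistinguishable proofs, e.g., \cite{KV09,DHLW10,BSW11,MTVY11,FNV15,Fao18}. Several of them are \emph{fully} leakage resilient, meaning that the coins used for signing may leak too.

None of these tools is known to follow from one-way functions, although one-way functions suffice for signatures without leakage \cite{NY89,Rom90}. Hazay, L\'opez-Alt, Wee, and Wichs \cite{HLWW13} showed that leakage resilience requires no additional assumption for public-key encryption, secret-key encryption, weak pseudorandom functions, and message authentication codes. They left the case of signatures open. To our knowledge, the signature schemes known from one-way functions in the presence of leakage either sign a number of messages fixed in advance \cite{KV09} or update a secret state \cite{FKPR10}.

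This paper establishes three facts. (i) For every polynomial $\ell$, one-way functions imply stateless signatures that tolerate $\ell$ bits of leakage. (ii) This remains true when the leakage depends on all the coins of key generation and signing, and when a new signature on an old message counts as a forgery. (iii) For large $\ell$, the secret key can have length $O(\ell s/\log\lambda)$ while signatures have length $O(\ell d)$. Here $\lambda$ is the security parameter, $s$ is the seed length of a pseudorandom generator, and $d$ tends to infinity as slowly as desired. The proof uses only polynomial hardness.

The scheme is an authentication tree in which each node carries a long, leakage-resilient one-time key. A stateless signer must derive the exponentially many node keys from a single secret key, and this raises two difficulties. First, the usual derivation by a pseudorandom function fails, because its seed can be leaked whole. Second, lengthening the seed does not yield a proof, because sufficiently many signatures may leave it with no entropy. We use a derivation function with a second, indistinguishable way of sampling its keys. In that mode, the key of one chosen node is uniform and independent of the keys of all other nodes. The node has to be chosen before key generation, whereas the adversary is adaptive. However, when leaves are drawn independently of the messages, every forgery attacks a node from a polynomial-size list that is known before key generation.

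Section \ref{sec:notation} fixes notation. Section \ref{sec:model} gives the security model and reviews earlier results, and Section \ref{sec:results} states ours. The scheme is presented in Section \ref{sec:scheme} and analyzed in Section \ref{sec:proof}. Section \ref{sec:ext} treats signing without coins and message authentication, and Section \ref{sec:concl} lists open questions.

\section{Notation}\label{sec:notation}
For integers $a\leq b$, let $\rng{a}{b}\triangleq\{a,\dots,b\}$. Logarithms are in base two, $\Vert$ is concatenation, and $\oplus$ is bitwise addition. Tuples of bit strings are identified with their concatenation. A word $v$ has length $|v|$, $j$-th symbol $v^j$, and prefixes $v^{1:j}$, and $\varnothing$ is the empty word. All integer parameters are functions of $\lambda$ that are polynomially bounded and computable in time polynomial in $\lambda$. \emph{Efficient} means probabilistic polynomial time in $\lambda$, and \emph{negligible} means $\lambda^{-\omega(1)}$.

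\section{Model and known results}\label{sec:model}
\begin{defn}
A signature scheme, for messages of a given polynomial length, consists of three efficient algorithms.
\begin{itemize}
\item Key generation outputs a public key $\vk$ and a secret key $\sk$.
\item Signing maps $(\vk,\sk)$, a message $m$, and fresh coins to a signature $\sigma$. It keeps no state between calls.
\item Verification takes $(\vk,m,\sigma)$ and accepts or rejects. It always accepts honestly generated signatures.
\end{itemize}
\end{defn}

\begin{defn}\label{def:game}
A challenger generates $(\vk,\sk)$ and gives $\vk$ to an adversary. The adversary then interleaves, adaptively, two kinds of queries.
\begin{itemize}
\item A signing query is a message. It is answered with a signature on that message.
\item A leakage query is a Boolean circuit. It is answered with the value of the circuit on $\sk$ and on all the coins used so far for key generation and signing. The output lengths of these circuits sum to at most $\ell$.
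\end{itemize}
The adversary wins if it outputs an accepted pair $(m^*,\sigma^*)$ that differs from every pair formed by a signing query and its answer. The scheme is $\ell$-fully leakage resilient if every efficient adversary wins with negligible probability. Its leakage rate is $\ell/|\sk|$.
\end{defn}

Definition \ref{def:game} implies full leakage resilience in the sense of \cite{KV09,BSW11}, where $m^*$ must be a new message. When, in addition, the circuits read only $\sk$, one obtains ordinary leakage resilience, and $\ell=0$ gives ordinary unforgeability. In any secure scheme, signatures must be longer than $\ell$ bits, since otherwise the adversary can leak one.

The relevant earlier results are as follows.

\begin{thm}[\cite{Gol86,NY89,Rom90}]\label{th:plain}
Without leakage, unforgeable signature schemes exist if and only if one-way functions exist.
\end{thm}

\begin{thm}[\cite{KV09}]\label{th:onetime}
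If one-way functions exist, then for every constant $\eta>0$ there is a scheme with leakage rate $1/4-\eta$ that is unforgeable against adversaries making a single signing query.
\end{thm}

\begin{thm}[\cite{KV09}]\label{th:nizk}
If public-key encryption and simulation-sound non-interactive zero-knowledge proofs for NP exist, then there is an unforgeable scheme with leakage rate $1-o(1)$, for leakage that depends only on $\sk$.
\end{thm}

\begin{thm}[\cite{BSW11}]\label{th:bsw}
Under the decisional linear assumption in bilinear groups, there is an unforgeable scheme with leakage rate $1-o(1)$, for leakage that depends on $\sk$ and on the signing coins.
\end{thm}

\begin{thm}[\cite{HLWW13}]\label{th:hlww}
Let $\ell$ be any polynomial. One-way functions imply weak pseudorandom functions, secret-key encryption, and message authentication codes that tolerate $\ell$ bits of key leakage. Public-key encryption implies public-key encryption that tolerates $\ell$ bits of key leakage.
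\end{thm}

The leakage rate reached in \cite{HLWW13} is of order $(\log\lambda)/s$, where $s$ is the key length of the underlying primitive. Any unforgeable scheme also tolerates $O(\log\lambda)$ bits of leakage, because a reduction can guess them. For larger $\ell$, guessing loses a factor $2^\ell$ and therefore needs superpolynomial hardness.

In Theorems \ref{th:nizk} and \ref{th:bsw}, a signature is a non-interactive proof that the signer knows the secret key, and no such proofs are known from one-way functions. The tree-based scheme of \cite{FKPR10} avoids proof systems. It tolerates a bounded leakage at every invocation, but it updates a secret state and assumes that only the accessed part of the state leaks.

Our construction draws on several earlier ideas. The tree with derived keys and random leaves comes from \cite{Mer87,Gol86,NY89}. The one-time scheme is the variant of Lamport's scheme \cite{Lam79} used for Theorem \ref{th:onetime}. Treating a key as one of polynomially many candidates, whose index supplies the entropy, is the idea behind Theorem \ref{th:hlww}. Functions that can be made to keep entropy at one prechosen input are the pseudo-entropy functions of Braverman, Hassidim, and Kalai \cite{BHK11}. Quach, Waters, and Wichs \cite{QWW21} built them from one-way functions and used them for deterministic message authentication. Our derivation function is a function of this kind. It is the tree of \cite{GGM86} with correction words, as in distributed point functions \cite{GI14,BGI15}, with many keys in place of two. We give its analysis in full because we use uniform keys, an exactly uniform output, and its key length. The new step is to show that entropy at a single prechosen node suffices for adaptive, publicly verifiable unforgeability, even when all coins leak.

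\section{Statement of Main Results}\label{sec:results}
\begin{thm}\label{th:main1}
If one-way functions exist, then for every polynomial $\ell$ and every polynomial message length there is an $\ell$-fully leakage-resilient signature scheme.
\end{thm}

By Theorem \ref{th:plain}, the assumption is also necessary. The next theorem gives the parameters.

\begin{thm}\label{th:main2}
Assume that one-way functions exist, and let $s$ be the seed length of the pseudorandom generator in Section \ref{sec:prim}. Let $\mu,d$ be such that $1\leq\mu\leq\lceil\log\lambda\rceil$ and $\mu d=\omega(\log\lambda)$. For every polynomial $\ell$, the scheme of Section \ref{sec:scheme} is $\ell$-fully leakage resilient, and
\begin{align*}
|\sk|&\leq 6(1+s/\mu)\,\ell+p(\lambda),\\
|\sigma|&\leq 3(d+1)\,\ell+p(\lambda),
\end{align*}
where the polynomial $p$ does not depend on $\ell$. Verification reads at most $p(\lambda)\log(\ell+2)$ bits of $\vk$.
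\end{thm}

Theorem \ref{th:main1} follows from Theorem \ref{th:main2}, which is proved in Section \ref{sec:proof}. With $\mu=\lceil\log\lambda\rceil$, any $d$ that tends to infinity is admissible. For $\ell\geq p(\lambda)$, the leakage rate is then $\Omega((\log\lambda)/s)$, as in \cite{HLWW13}, and the signature length is within a factor $O(d)$ of the lower bound $\ell$.

\section{Signature scheme}\label{sec:scheme}
The scheme is built from the three primitives of Section \ref{sec:prim}. Key generation is described in Section \ref{sec:keygen}, and signing and verification in Section \ref{sec:sign}.

Let $\Sigma\triangleq\{0,1\}^\mu$ and $M\triangleq2^\mu\leq2\lambda$. The \emph{nodes} are the words over $\Sigma$ of length at most $d$. Nodes of length $d$ are \emph{leaves}. The others are \emph{internal}, and an internal node $v$ has children $vz$, $z\in\Sigma$.

\subsection{Primitives used in the signature scheme}\label{sec:prim}
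\noindent\textbf{Primitive 1}: Universal one-way hashing \cite{NY89}. An efficiently computable family $H_\kappa:\{0,1\}^b\to\{0,1\}^h$ is universal one-way if every efficient algorithm has negligible probability of success in the following task. It outputs $x$, then receives a uniformly random key string $\kappa$, and must output $x'\neq x$ with $H_\kappa(x')=H_\kappa(x)$.

If one-way functions exist, then there are polynomials $h$ and $h'$ such that, for every polynomial $b>h$, such a family exists with keys of length at most $h'\log b$. A compressing family is constructed in \cite{Rom90,HHRVW10}, and its domain is extended by tree hashing in \cite{NY89,BR97}. By padding hash values or messages with zeros, we may assume that messages have length exactly $h$.

\medskip
\noindent\textbf{Primitive 2}: One-time signing \cite{Lam79,KV09}. Let $C=(C_1,\dots,C_t):\{0,1\}^h\to\{0,1\}^t$ be an efficiently computable code with minimum distance at least $t/3$. For instance, choose $w$ with $3h\leq2^w<6h$, and concatenate the Reed--Solomon code of dimension $h$ and length $2^w$ over $\mathrm{GF}(2^w)$ with the Hadamard code. This gives $t=4^w$ and relative distance at least $\frac23\cdot\frac12$. Define
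\begin{equation}\label{eq:B}
B\triangleq\mu\left\lceil\frac{6h+3(\ell+\lambda)/t}{\mu}\right\rceil,\qquad n\triangleq\frac{2tB}{\mu}.
\end{equation}
Let $H_1:\{0,1\}^B\to\{0,1\}^h$ and $H_2:\{0,1\}^{2thM}\to\{0,1\}^h$ be universal one-way hash functions with independent keys $\kappa_1$ and $\kappa_2$.

A one-time key $X\in\{0,1\}^{2tB}$ is cut into $2t$ \emph{blocks} $X[i,\beta]$ of $B$ bits, indexed by the \emph{positions} $(i,\beta)\in\rng{1}{t}\times\{0,1\}$. For $D\in\{0,1\}^h$, define
\begin{align*}
\Pub(X)&\triangleq\big(H_1(X[i,\beta])\big)_{i,\beta},\\
\Open(X,D)&\triangleq\big(X[i,C_i(D)]\big)_{i\in\rng{1}{t}}.
\end{align*}
The predicate $\Test(P,D,O)$ holds when $H_1(O[i])=P[i,C_i(D)]$ for all $i\in\rng{1}{t}$.

\medskip
\noindent\textbf{Primitive 3}: Key derivation. Define
\[
\mathcal S\triangleq\Sigma\times\{0,1\}^s,\qquad \mathcal Y\triangleq\mathcal S^M\times\Sigma.
\]
The components of $Y\in\mathcal Y$ are written $Y[z]\in\mathcal S$, for $z\in\Sigma$, and $Y[*]\in\Sigma$. Let $G:\{0,1\}^s\to\mathcal Y$ be a pseudorandom generator: $G$ is efficiently computable, and no efficient algorithm distinguishes its output on a uniform seed from a uniform element of $\mathcal Y$ with non-negligible advantage. By \cite{HILL99}, one-way functions provide such a generator with $s=\lceil\lambda^\eta\rceil$, for any constant $\eta>0$.

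A \emph{table} $W$ is an array of entries $W[j,u]\in\mathcal Y$, with row index $j\in\rng{0}{d}$ and column index $u\in\Sigma$. A table $W$ and a key $k\in\mathcal S$ assign a state $S_v\in\mathcal S$ and an output $F_W(k,v)\in\Sigma$ to each node $v$. The root has state $S_\varnothing\triangleq k$. If $S_v=(u,x)$, then
\begin{equation}\label{eq:F}
\begin{aligned}
Y_v&\triangleq G(x)\oplus W[\,|v|,u\,],\\
F_W(k,v)&\triangleq Y_v[*],
\end{aligned}
\end{equation}
and, if $v$ is internal, $S_{vz}\triangleq Y_v[z]$ for $z\in\Sigma$. Computing $F_W(k,v)$ takes $|v|+1$ calls to $G$.

\subsection{Signature scheme: Phase I -- Key generation}\label{sec:keygen}
Given tables $(W_r)_{r\in\rng{1}{n}}$, keys $(k_r)_{r\in\rng{1}{n}}$, and $\kappa_1$, define for each node $v$
\begin{align}
X_v&\triangleq F_{W_1}(k_1,v)\Vert\cdots\Vert F_{W_n}(k_n,v),\label{eq:X}\\
P_v&\triangleq\Pub(X_v),\label{eq:P}\\
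Q_v&\triangleq(P_{vz})_{z\in\Sigma}\quad\text{if $v$ is internal}.\label{eq:Q}
\end{align}
By \eqref{eq:B}, $X_v$ has length $2tB$. These values are recomputed whenever they are needed.

\begin{algorithm}
\caption{Key generation}\label{alg:gen}
\begin{algorithmic}[1]
\STATE Draw $W_1,\dots,W_n$, $k_1,\dots,k_n$, $\kappa_1$, $\kappa_2$ independently and uniformly
\STATE Set $\sk\triangleq(k_1,\dots,k_n)$
\STATE Set $\vk\triangleq(W_1,\dots,W_n,\kappa_1,\kappa_2,P_\varnothing)$
\end{algorithmic}
\end{algorithm}

\begin{rem}\label{rem:coins}
The coins of Algorithm \ref{alg:gen} are exactly the strings drawn in Line 1. Anyone who holds these strings can therefore answer leakage queries about key generation.
\end{rem}

\subsection{Signature scheme: Phase II -- Signing and verification}\label{sec:sign}

\begin{algorithm}
\caption{Signing}\label{alg:sign}
\begin{algorithmic}[1]
\REQUIRE $\vk$, $\sk$, and $m\in\{0,1\}^h$
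\STATE Draw a leaf $L$ uniformly, and write $v_j\triangleq L^{1:j}$
\FOR{$j\in\rng{0}{d-1}$}
\STATE Set $O_j\triangleq\Open(X_{v_j},H_2(Q_{v_j}))$
\ENDFOR
\STATE Set $O_d\triangleq\Open(X_L,m)$
\RETURN $\sigma\triangleq\big(L,(Q_{v_j})_{j<d},(O_j)_{j\leq d}\big)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}
\caption{Verification}\label{alg:ver}
\begin{algorithmic}[1]
\REQUIRE $(\kappa_1,\kappa_2,P_\varnothing)$, $m^*$, and $\sigma^*$
\STATE Parse $\sigma^*$ as $\big(L^*,(Q^*_j)_{j<d},(O^*_j)_{j\leq d}\big)$, and reject if the lengths are wrong
\STATE Set $P^*_0\triangleq P_\varnothing$ and $D^*_d\triangleq m^*$
\FOR{$j\in\rng{0}{d-1}$}
\STATE Set $D^*_j\triangleq H_2(Q^*_j)$
\STATE Let $P^*_{j+1}$ be the component of $Q^*_j$ indexed by the $(j+1)$-th symbol of $L^*$
\ENDFOR
\STATE Accept if and only if $\Test(P^*_j,D^*_j,O^*_j)$ holds for all $j\in\rng{0}{d}$
\end{algorithmic}
\end{algorithm}

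\textbf{Overview of the scheme}: A signature follows the path from the root to a random leaf. Each internal node on the path signs a hash of the public values of its children, and the leaf signs the message. An internal node signs the same string whenever it is used, and a leaf is almost never used twice. Hence at most half of the blocks of each $X_v$ are ever published. Signing a different string at $v$ requires at least $t/3$ further blocks. By \eqref{eq:B}, these contain at least $\lambda$ more bits than $P_v$ and the leakage together. The only coins of Algorithm \ref{alg:sign} are the bits of $L$, and they appear in the signature.

\begin{rem}
The tables are public uniform strings that the verifier never reads. If the signer should not need $\vk$, then the tables and the hash keys can be stored in $\sk$, with no change to the proof. For $\mu=1$, each table has $2(d+1)(2s+3)$ bits, so the secret key then has length $O(sd\ell)$ for large $\ell$.
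\end{rem}

\section{Proof of Theorem \ref{th:main2}}\label{sec:proof}
Honest signatures are accepted, because Algorithm \ref{alg:ver} then computes $P^*_j=P_{v_j}$ for every $j$, and $\Test(\Pub(X),D,\Open(X,D))$ always holds. We turn to security.

\subsection{An alternative way to sample the keys}
Algorithm \ref{alg:target} is used only in the analysis. Given a node $v$, it produces one table and $M$ keys whose outputs agree everywhere except at $v$.

\begin{algorithm}
\caption{Targeted sampling}\label{alg:target}
\begin{algorithmic}[1]
\REQUIRE A node $v$, of length $e$
\STATE Draw a table $W$ uniformly
\STATE For $j\in\rng{0}{e}$ and $a\in\Sigma$, draw $\rho_j\in\Sigma$, $R_j\in\mathcal Y$, and $x_{j,a}\in\{0,1\}^s$, independently and uniformly
\STATE Set $S_{j,a}\triangleq(a\oplus\rho_j,\,x_{j,a})$
\FOR{$j\in\rng{0}{e}$ and $a\in\Sigma$}
\STATE Set $Y_{j,a}\triangleq R_j$
\STATE If $j<e$, overwrite $Y_{j,a}[v^{j+1}]$ with $S_{j+1,a}$
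\STATE If $j=e$, overwrite $Y_{j,a}[*]$ with $a$
\STATE Overwrite $W[j,a\oplus\rho_j]$ with $G(x_{j,a})\oplus Y_{j,a}$
\ENDFOR
\RETURN $W$ and the keys $k^{(a)}\triangleq S_{0,a}$, $a\in\Sigma$
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:target}
Every output of Algorithm \ref{alg:target} satisfies $F_W(k^{(a)},v)=a$ for all $a\in\Sigma$. For every node $v'\neq v$, the value $F_W(k^{(a)},v')$ does not depend on $a$.
\end{lem}
\begin{proof}
Since $a\mapsto a\oplus\rho_j$ is a bijection, Line 8 writes each entry of rows $0,\dots,e$ exactly once. Fix $a$. If the key $k^{(a)}$ gives the node $v^{1:j}$ the state $S_{j,a}$, then \eqref{eq:F} and Line 8 give $Y_{v^{1:j}}=Y_{j,a}$. For $j<e$, Line 6 then gives $v^{1:j+1}$ the state $S_{j+1,a}$. By induction, $Y_{v^{1:j}}=Y_{j,a}$ for all $j\leq e$. The case $j=e$ proves the first claim.

Let $v'\neq v$. If $v'=v^{1:j}$ with $j<e$, then its output is $R_j[*]$. Otherwise $v'$ has a prefix $v^{1:j}z$, with $j\leq e$, that is not a prefix of $v$. The state of this prefix is $R_j[z]$, and together with $W$ it determines the output at $v'$. In both cases the output does not depend on $a$.
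\end{proof}

The \emph{real distribution} of $(W_r,k_r)_{r\in\rng{1}{n}}$ is the uniform one. The \emph{distribution targeted at $v$} is defined as follows. Independently for each $r$, run Algorithm \ref{alg:target} on $v$ to obtain $W_r$ and $(k_r^{(a)})_{a\in\Sigma}$, draw an independent uniform $A_r\in\Sigma$, and set $k_r\triangleq k_r^{(A_r)}$. The two distributions cannot be told apart, even by an algorithm that holds the whole secret key.

\begin{lem}\label{lem:indist}
Consider an efficient algorithm that outputs a node $v$, then receives $(W_r,k_r)_{r\in\rng{1}{n}}$, and outputs a bit. Its probabilities of outputting $1$ under the real distribution and under the distribution targeted at $v$ differ by at most $n(d+1)M\epsilon_G$, where $\epsilon_G$ is the advantage of an efficient distinguisher against $G$.
\end{lem}
\begin{proof}
The proof is given in the Appendix.
\end{proof}

\subsection{Structure of a forgery}
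Fix an efficient adversary, and a polynomial bound $q$ on its number of signing queries. We may draw the leaves $L_1,\dots,L_q$ before key generation and answer the $l$-th signing query with $L_l$. Let $\mathcal E_0$ be the event that two of these leaves coincide, so that
\begin{equation}\label{eq:birthday}
\mathbb P[\mathcal E_0]\leq q^22^{-\mu d}.
\end{equation}
Let $\nu_1,\dots,\nu_N$, with $N\triangleq1+qdM$, list the root and the nodes $L_l^{1:j}z$, for $l\in\rng{1}{q}$, $j\in\rng{0}{d-1}$, and $z\in\Sigma$. Repetitions are allowed. This list depends only on the leaves.

A node is \emph{visited} if it is a prefix, possibly the whole, of the leaf of an answered query. Outside $\mathcal E_0$, each visited node $v$ signs a single string $D_v$. This string is $H_2(Q_v)$ if $v$ is internal, and the queried message if $v$ is a leaf. We call the $t$ positions $(i,C_i(D_v))$ \emph{opened} at $v$. At a node that is not visited, no position is opened.

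Suppose that the adversary wins and $\mathcal E_0$ does not occur. We use the notation of Algorithm \ref{alg:ver} for its output, and write $v^*_j\triangleq(L^*)^{1:j}$. Let $j^*$ be the smallest $j<d$ such that $v^*_j$ is not visited or $Q^*_j\neq Q_{v^*_j}$, and let $j^*\triangleq d$ if there is none. We call $v^*\triangleq v^*_{j^*}$ the \emph{critical node}. For $j<j^*$, the node $v^*_j$ is visited and $Q^*_j=Q_{v^*_j}$. Therefore
\begin{equation}\label{eq:path}
v^*_j\in\{\nu_1,\dots,\nu_N\}\ \text{ and }\ P^*_j=P_{v^*_j},\quad j\in\rng{0}{j^*}.
\end{equation}
Each of the following events includes the condition that the adversary wins and $\mathcal E_0$ does not occur.
\begin{itemize}
\item $\mathcal E_1$: $O^*_j\neq\Open(X_{v^*_j},D^*_j)$ for some $j\leq j^*$.
\item $\mathcal E_2$: $j^*<d$, $v^*$ is visited, and $D^*_{j^*}=D_{v^*}$.
\item $\mathcal E_3$: $O^*_{j^*}=\Open(X_{v^*},D^*_{j^*})$, and at least $t/3$ of the positions $(i,C_i(D^*_{j^*}))$ are not opened at $v^*$.
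\end{itemize}

\begin{lem}\label{lem:cases}
If the adversary wins, then one of $\mathcal E_0$, $\mathcal E_1$, $\mathcal E_2$, $\mathcal E_3$ occurs.
\end{lem}
\begin{proof}
Suppose that the adversary wins and none of $\mathcal E_0,\mathcal E_1,\mathcal E_2$ occurs. Then $O^*_j=\Open(X_{v^*_j},D^*_j)$ for all $j\leq j^*$. If $v^*$ is not visited, then no position is opened at $v^*$, and $\mathcal E_3$ occurs.

Let $v^*$ be visited. Since $C$ has distance at least $t/3$, it suffices to show that $D^*_{j^*}\neq D_{v^*}$. For $j^*<d$, this is the failure of $\mathcal E_2$. For $j^*=d$, the leaf $L^*$ belongs to a unique answered query $(m,\sigma)$, and $Q^*_j=Q_{v^*_j}$ for all $j<d$. If $m^*=m$, then every component of $\sigma^*$ equals the corresponding component of $\sigma$, and the adversary has not won. Hence $D^*_d=m^*\neq m=D_{v^*}$.
\end{proof}

\subsection{Hash collisions}
\begin{lem}\label{lem:coll}
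We have $\mathbb P[\mathcal E_1]\leq2tN\epsilon_1$ and $\mathbb P[\mathcal E_2]\leq N\epsilon_2$, where $\epsilon_1$ and $\epsilon_2$ are the success probabilities of efficient algorithms against $H_1$ and $H_2$ in the task of Primitive 1.
\end{lem}
\begin{proof}
The algorithm against $H_1$ draws the leaves, the tables, $\sk$, and $\kappa_2$. It also draws a uniform $J\in\rng{1}{N}$ and a uniform position $(i,\beta)$. It outputs $X_{\nu_J}[i,\beta]$, which by \eqref{eq:X} is computed without $\kappa_1$. After receiving $\kappa_1$, it runs the game of Definition \ref{def:game}. The simulation is exact by Remark \ref{rem:coins}, and is independent of $(J,i,\beta)$. Finally, it outputs $O^*_{|\nu_J|}[i]$.

If $\mathcal E_1$ occurs, then $O^*_j[i']\neq X_{v^*_j}[i',C_{i'}(D^*_j)]$ for some $j\leq j^*$ and some $i'$. These two blocks have the same image under $H_1$, by \eqref{eq:path} and because the forgery is accepted. With conditional probability at least $1/(2tN)$, we have $\nu_J=v^*_j$ and $(i,\beta)=(i',C_{i'}(D^*_j))$, and then the algorithm succeeds.

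The algorithm against $H_2$ draws the leaves, the tables, $\sk$, $\kappa_1$, and a uniform $J$. It gives up if $\nu_J$ is a leaf. Otherwise it outputs $Q_{\nu_J}$, which by \eqref{eq:X}--\eqref{eq:Q} is computed without $\kappa_2$. It then receives $\kappa_2$, runs the game, and outputs $Q^*_{|\nu_J|}$. If $\mathcal E_2$ occurs, then $Q^*_{j^*}\neq Q_{v^*}$ by the definition of $j^*$, while $H_2(Q^*_{j^*})=H_2(Q_{v^*})$. The algorithm then succeeds whenever $\nu_J=v^*$, which has conditional probability at least $1/N$.
\end{proof}

\subsection{Security at a single node}
Define the \emph{targeted game} as follows. First draw the leaves and a uniform $J\in\rng{1}{N}$. Then draw the tables and $\sk$ from the distribution targeted at $\nu_J$. The rest of the game is unchanged. In particular, leakage circuits receive the tables, $\sk$, $\kappa_1$, and $\kappa_2$ as the coins of key generation. Let $\widetilde{\mathbb P}$ denote probability in this game, and let
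\[
\mathcal F\triangleq\mathcal E_3\cap\{v^*=\nu_J\}.
\]

\begin{lem}\label{lem:node}
We have $\widetilde{\mathbb P}[\mathcal F]\leq2^{-\lambda}$.
\end{lem}
\begin{proof}
Fix the leaves, $J$, the hash keys, the coins of the adversary, and the outputs $W_r$, $(k_r^{(a)})_{a\in\Sigma}$ of all $n$ runs of Algorithm \ref{alg:target}. We bound the probability of $\mathcal F$ conditioned on these values. We may assume that the leaves are distinct, since otherwise $\mathcal F$ cannot occur.

Write $v\triangleq\nu_J$. The only randomness left is $(A_1,\dots,A_n)$. By Lemma \ref{lem:target} and \eqref{eq:X},
\[
X_v=A_1\Vert\cdots\Vert A_n,
\]
and $X_{v'}$ is fixed for every $v'\neq v$. Thus $X_v$ is uniform over $\{0,1\}^{2tB}$, and its value determines $\sk$ and the whole game. Let $\mathcal X$ be the set of values for which $\mathcal F$ occurs. We bound $|\mathcal X|$ by encoding its elements.

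Let $t'\triangleq\lceil t/3\rceil$ and $X\in\mathcal X$. In the game determined by $X$, call \emph{recovered} the first $t'$ positions of the form $(i,C_i(D^*_{|v|}))$ that are not opened at $v$. They exist because $\mathcal F$ occurs. The encoding of $X$ has three fields:
\begin{enumerate}
\item the string $P_v$, of $2th$ bits;
\item the answers to the leakage queries, in order, padded with zeros to $\ell$ bits;
\item a list of $2t-t'$ blocks of $X$: first those at the opened positions, if any, and then those at the positions that are neither opened nor recovered, each group in increasing order.
\end{enumerate}

We now decode $X$ from its encoding and the fixed values. The first field and the fixed strings $X_{v'}$, $v'\neq v$, determine $P_{v'}$ for all nodes and $Q_{v'}$ for all internal nodes. Hence they determine $\vk$. Run the adversary on $\vk$, and answer its queries as follows.

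A leakage query is answered with the next bits of the second field. Their number is the output length of the submitted circuit. For a signing query, the only part of the answer that may be unknown is $\Open(X_v,D_v)$. The first time it is needed, $D_v$ is known, being either $H_2(Q_v)$ or the message just submitted. The opening is then the first $t$ blocks of the third field. Any later use of $v$ needs the same opening, because the leaves are distinct.

By induction on the queries, this reproduces the game and its forgery. The decoder therefore learns which positions are opened and which are recovered. By the definition of $\mathcal F$, the blocks at the recovered positions appear in $O^*_{|v|}$. The third field supplies all other blocks. The encoding is thus injective on $\mathcal X$, and
\begin{align*}
\frac{|\mathcal X|}{2^{2tB}}
&\stackrel{(a)}{\leq}2^{2th+\ell+(2t-t')B-2tB}\\
&\stackrel{(b)}{\leq}2^{2th+\ell-tB/3}\stackrel{(c)}{\leq}2^{-\lambda},
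\end{align*}
where $(a)$ counts the encodings, $(b)$ uses $t'\geq t/3$, and $(c)$ follows from \eqref{eq:B}.
\end{proof}

\subsection{Security over all nodes jointly}
Add an independent uniform index $J\in\rng{1}{N}$ to the real game, so that $\mathcal F$ is defined there too. Consider the following algorithm in Lemma \ref{lem:indist}. It draws the leaves and $J$, outputs $\nu_J$, and receives the tables and $\sk$. It then draws the hash keys, runs the game, and outputs $1$ if $\mathcal F$ occurs. Since it holds $\sk$, it answers all queries and decides $\mathcal F$ efficiently. It runs the real game under the real distribution, and the targeted game under the targeted distribution. Hence
\begin{align}
\mathbb P[\mathcal E_3]
&\stackrel{(a)}{\leq}N\,\mathbb P[\mathcal F]\nonumber\\
&\stackrel{(b)}{\leq}N\big(\widetilde{\mathbb P}[\mathcal F]+n(d+1)M\epsilon_G\big)\nonumber\\
&\stackrel{(c)}{\leq}N\big(2^{-\lambda}+n(d+1)M\epsilon_G\big),\label{eq:E3}
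\end{align}
where $(a)$ uses \eqref{eq:path} and the independence of $J$ from the real game, $(b)$ is Lemma \ref{lem:indist}, and $(c)$ is Lemma \ref{lem:node}.

By Lemmas \ref{lem:cases} and \ref{lem:coll}, \eqref{eq:birthday}, and \eqref{eq:E3}, the adversary wins with probability at most
\begin{equation}\label{eq:final}
\frac{q^2}{2^{\mu d}}+N\big(2t\epsilon_1+\epsilon_2+n(d+1)M\epsilon_G+2^{-\lambda}\big).
\end{equation}
The numbers $q,N,t,n,d,M$ are polynomially bounded, $\epsilon_1,\epsilon_2,\epsilon_G$ are negligible, and $\mu d=\omega(\log\lambda)$. So \eqref{eq:final} is negligible. The bound $q$ enters only the analysis, and the scheme does not depend on it.

\subsection{Key and signature lengths}
By \eqref{eq:B}, $tB\leq3\ell+3\lambda+6th+t\mu$, where $t$ and $h$ do not depend on $\ell$. The length bounds of Theorem \ref{th:main2} now follow from
\begin{align*}
|\sk|&=n(\mu+s)=2tB\,(1+s/\mu),\\
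|\sigma|&=\mu d+2thMd+(d+1)\,tB.
\end{align*}
Verification reads only $(\kappa_1,\kappa_2,P_\varnothing)$ from $\vk$, that is, at most $h'\log B+h'\log(2thM)+2th$ bits. This completes the proof of Theorem \ref{th:main2}.

\section{Extension to signing without coins and to message authentication}\label{sec:ext}
The random leaf can be replaced by a public counter. The signer then needs no randomness and never modifies or erases a secret.

\begin{thm}\label{th:counter}
Modify Algorithm \ref{alg:sign} so that the $l$-th signature uses the $l$-th leaf in lexicographic order. Under the hypotheses of Theorem \ref{th:main2}, every efficient adversary wins the game of Definition \ref{def:game} against the modified scheme with negligible probability.
\end{thm}
\begin{proof}
Apart from \eqref{eq:birthday}, Section \ref{sec:proof} uses only that $L_1,\dots,L_q$ can be generated efficiently before key generation and independently of it. This holds for the first $q$ leaves. They exist and are distinct for large $\lambda$, because $q<2^{\mu d}$. Hence \eqref{eq:final} holds without its first term.
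\end{proof}

The stateless scheme is also a message authentication code, with $\sk$ as the shared key and $\vk$ as a public parameter. Verification queries give the adversary nothing, since it can answer them from $\vk$. One-way functions therefore imply adaptively secure message authentication codes that tolerate $\ell$ bits of leakage on the key and on all coins.

\section{Concluding Remarks}\label{sec:concl}
One-way functions are necessary and sufficient for stateless signatures that tolerate any prescribed polynomial amount of leakage, even when every coin of the signer may leak. Signatures thus join the primitives of \cite{HLWW13} for which bounded leakage costs no additional assumption.

Our leakage rate tends to zero, whereas Theorems \ref{th:nizk} and \ref{th:bsw} reach $1-o(1)$ under stronger assumptions. We do not know whether one-way functions alone allow a constant rate for an unbounded number of signatures. We also do not obtain a scheme that is both stateless and deterministic. If the leaf is computed from the message, then the critical node can no longer be listed before key generation, and the proof above does not apply.

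\appendix[Proof of Lemma \ref{lem:indist}]
Let $v$ be the node chosen by the algorithm, and let $e\triangleq|v|$. Order the $n(d+1)M$ triples $(r,j,a)\in\rng{1}{n}\times\rng{0}{d}\times\Sigma$ lexicographically. Call a triple \emph{active} if $j\leq e$ and $a\neq A_r$. Start from the targeted distribution and process the triples in order. At an active triple, replace the entry $W_r[j,a\oplus\rho_j]$ of the $r$-th run by a fresh uniform element of $\mathcal Y$. At any other triple, do nothing. This defines a sequence of hybrid distributions.

\emph{Consecutive hybrids.} Consider an active triple $(r,j,a)$ and the seed $x_{j,a}$ of the $r$-th run. Since $a\neq A_r$, this seed is not part of $k_r$. Algorithm \ref{alg:target} uses it in at most two table entries:
\begin{itemize}
\item in $W_r[j,a\oplus\rho_j]$, only through $G(x_{j,a})$;
\item if $j\geq1$, in $W_r[j-1,a\oplus\rho_{j-1}]$, through $Y_{j-1,a}$.
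\end{itemize}
The second entry was replaced at the earlier active triple $(r,j-1,a)$. So the hybrid just before $(r,j,a)$ depends on $x_{j,a}$ only through $G(x_{j,a})$.

A distinguisher against $G$, on input $y\in\mathcal Y$, proceeds as follows. It runs the algorithm to obtain $v$, picks a triple $(r,j,a)$ uniformly, and samples the hybrid just before that triple. If the triple is active, it sets $W_r[j,a\oplus\rho_j]$ to $y\oplus Y_{j,a}$. It passes the resulting tables and keys to the algorithm and returns its output. If $y$ is the image of a uniform seed, the algorithm sees the hybrid before the triple. If $y$ is uniform, it sees the hybrid after the triple. Let $\epsilon_G$ be the advantage of this distinguisher. By telescoping, the probabilities of outputting $1$ in the first and last hybrids differ by $n(d+1)M\epsilon_G$.

\emph{The last hybrid.} It remains to show that the last hybrid is the real distribution. Given $v$, the $n$ runs are independent, so we fix one run and drop the index $r$. Given $A$, the states $S_{j,A}=(A\oplus\rho_j,x_{j,A})$, $j\in\rng{0}{e}$, are independent and uniform. Hence
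\[
A,\ S_{0,A},\dots,S_{e,A},\ R_0,\dots,R_e
\]
are independent and uniform. By Lines 5--7 of Algorithm \ref{alg:target}, the tuple
\[
(S_{0,A},Y_{0,A},\dots,Y_{e,A})
\]
consists of $A$, the states $S_{j,A}$, and components of the $R_j$, with none of them used twice. It is therefore uniform over $\mathcal S\times\mathcal Y^{e+1}$.

Write $S_{j,A}=(u_j,x_j)$. In the last hybrid, the key is $S_{0,A}$, and $W[j,u_j]=G(x_j)\oplus Y_{j,A}$ for $j\leq e$. All other entries are fresh uniform elements. Fix $j\leq e$, and condition on the key and on rows $0,\dots,j-1$. These determine $Y_{0,A},\dots,Y_{j-1,A}$, and hence $(u_j,x_j)$, and they are independent of $Y_{j,A}$. Row $j$ is thus conditionally uniform. The rows beyond $e$ are uniform and independent of everything else. By induction on $j$, the table and the key are jointly uniform. \hfill$\square$

\end{document}
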